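\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[ruled,vlined]{algorithm2e}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\w{\underline{w}}
\def\z{\underline{z}}
\def\G{G^{-\N^+}}
\def\depth{\mathrm{d}}
\def\tree{\mathcal{T}}
\def\pcD{\overleftarrow{D}}
\def\treg{\tau_{\mathrm{reg}}}
\def\Sub{\mathrm{Sub}}
\def\Join{\mathrm{Join}}
\def\Build{\mathrm{Build}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\title{Perfect Simulation by Coupling Into and From the Past:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garivier's algorithm draws exact samples of a chain of infinite order with a
continuous kernel by updating a finite labeled tree. We give a short,
self-contained proof of its properties: the trees are finite and correctly
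computed; the algorithm stops under the condition of Comets, Fern\'andez and
Ferrari, and in some cases where there is no regeneration; when it stops almost
surely, its output has the law of the unique compatible process; and for a
finite context tree, the trees stay within the prefix closure. The correctness
of the computation comes from one identity. The bounds on the trees all come
from looking at the first time at which two coupled trajectories disagree.
\end{abstract}

\section{Introduction}
Propp and Wilson~\cite{PW} sample the stationary law of a finite Markov chain by
running all its trajectories with the same random input, from further and
further in the past, until they merge. Comets, Fern\'andez and
Ferrari~\cite{CFF} carried this idea over to chains of infinite order, in which
the next symbol may depend on the whole past. They split a continuous kernel
into parts of finite order, in the manner of Kalikow~\cite{Kalikow}, and wait
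for a regeneration. Other stopping rules, valid under other hypotheses, are
given in~\cite{Gallo,DSP,GG,DLL}.

Garivier~\cite{Garivier} kept the update rule of~\cite{CFF} but stopped at the
exact time of coalescence, following the method that Wilson~\cite{Wilson}, after
work of Kendall, called coupling into and from the past. This time is observable
because the map from initial histories to outputs can be stored as a finite
tree. His paper has no numbered theorem, and Theorem~\ref{th:main} below
collects its conclusions. His proof uses four propositions and a lemma on the
update rule, two claims on an auxiliary dictionary, a recursion on depths, and a
lemma and a further induction on prefix-closed dictionaries. It refers
to~\cite{CFF} for the law of the output and for termination, which is obtained
there from the limiting behavior of a ``house of cards'' Markov chain. We know
of no other proof of the statements about trees.

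The present proof rests on two observations. First, when the next symbol is $g$
for all histories ending in $s$, the new tree below $s$ is the old tree below
$sg$. This identity proves the algorithm correct, with no auxiliary dictionary.
Second, if two histories ending in $s$ lead to different outputs, then their
trajectories share some word $v$ before they first disagree, and $sv$ does not
determine the next symbol. This gives at once the bound on the depth, the
comparison with the regeneration time, and the bound for finite context trees.
Termination then follows by summing the probabilities of disjoint events. No
result of the cited papers is used.

Several ingredients are not ours. The update rule is that of~\cite{CFF}. The
argument for the law of the output is the standard one of~\cite{PW,CFF,DSP}, and
is included for completeness. For the empty word $s$, the second observation is
the regeneration argument of~\cite{CFF,DSP}; the point here is to apply it to
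every $s$. Lemma~\ref{lem:last} is the recurrence half of a criterion of Kesten
and Kellerer (see~\cite[Proposition~A]{Zerner}), and we prove it by the
classical last-exit decomposition. Our recursion on trees is of the kind
introduced by Bryant~\cite{Bryant} for decision diagrams. The prefix closure of
a context tree has also been studied under other names~\cite{MSW,Zhang}.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:scheme}
describes the scheme, states the theorem and identifies the law of the output.
Section~\ref{sec:algo} treats the algorithm, and Section~\ref{sec:bounds} the
bounds on the trees. Section~\ref{sec:example} deals with kernels that do not
regenerate. The properties of the update rule are checked in the Appendix.

\section{Notation and definitions}\label{sec:notation}
\subsection{Histories and words}
The alphabet $G$ is finite and ordered, with $|G|\geq 2$. A \emph{history} is an
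element $\w=(\dots,w_{-2},w_{-1})$ of the compact space $\G$. Finite words are
also written with the most recent symbol on the right. The empty word is
$\varepsilon$, the length of $s$ is $|s|$, and juxtaposition denotes
concatenation. In a word $rv$, we call $r$ a \emph{prefix} and $v$ a
\emph{suffix}. The set of histories ending in $s$ is $\tree(s)$. We write
$w_{i:j}=(w_i,\dots,w_j)$ and, for $n<0$, $\Pi^n(\w)=w_{n:-1}$.

\subsection{The trie of a mapping}\label{sec:tries}
Arrange all words in a tree with root $\varepsilon$, the children of $s$ being
the words $as$ with $a\in G$. The ancestors of a word are then its proper
suffixes.

Let $f$ be a mapping defined on $\G$. The \emph{minimal trie} of $f$ is the
subtree whose internal nodes are the words $s$ such that $f$ is not constant on
$\tree(s)$. Its nodes are the root and the children of the internal nodes, and
each leaf $s$ is labeled with the value of $f$ on $\tree(s)$. The set of leaves
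is denoted by $D^f$. For a finite trie, this is the minimal complete suffix
dictionary of~\cite{Garivier}. Its depth $\depth(D^f)$ is at most $k$ if and
only if $f$ is constant on $\tree(s)$ for all words $s$ of length $k$.

For a word $s$, define the mapping $f[s]$ by $f[s](\w)=f(\w s)$. Then
$f[\varepsilon]=f$ and $f[s][a]=f[as]$. Two operations on minimal tries come
straight from the definition.
\begin{itemize}
\item If $T$ is the minimal trie of $f$, that of $f[s]$ is $\Sub(T,s)$: walk down
from the root towards $s$, stop early if a leaf is met, and take the subtree
found there.
\item If $T_a$ is the minimal trie of $f[a]$ for each $a\in G$, that of $f$ is
$\Join(T_a:a\in G)$: hang the $T_a$ under a new root, unless they are all single
leaves with the same label, in which case take that leaf.
\end{itemize}

\subsection{Kernels and update rules}
A \emph{kernel} $P$ assigns to each history $\w$ a probability $P(\cdot|\w)$ on
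$G$. Throughout, $P$ is \emph{continuous}: each function $P(g|\cdot)$ is
continuous on $\G$. Let $\eta_P(s)$ be the supremum of the total variation
distance between $P(\cdot|\w)$ and $P(\cdot|\z)$ over $\w,\z\in\tree(s)$, and set
\[
a(g|s)=\min_{\w\in\tree(s)}P(g|\w),\qquad
A(s)=\sum_{g\in G}a(g|s),\qquad
A_k^-=\min_{|s|=k}A(s).
\]
A process $(X_t)_{t\in\Z}$, or its law, is \emph{compatible} with $P$ if, for
all $t$ and $g$, the conditional probability of $\{X_t=g\}$ given
$X_{-\infty:t-1}$ is almost surely $P(g|X_{-\infty:t-1})$. An \emph{update rule}
is a measurable map $\phi:[0,1[\,\times\,\G\to G$ such that $\phi(U,\w)$ has law
$P(\cdot|\w)$ for every $\w$ when $U$ is uniform on $[0,1[$.

\section{The simulation scheme and the main result}\label{sec:scheme}
\subsection{The coupled runs}
Let $(U_t)_{t\in\Z}$ be independent and uniform on $[0,1[$, and let $\phi$ be an
update rule. The \emph{run} started from $\w$ at time $t$ produces the symbols
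\[
X^{t,\w}_j=\phi\big(U_j,\;\w X^{t,\w}_{t:j-1}\big),\qquad j\geq t.
\]
For $n<0$ and $t\leq0$, let $H_t^n(\w)=\Pi^n\big(\w X^{t,\w}_{t:-1}\big)$. Thus
\begin{equation}\label{eq:rec}
H_0^n=\Pi^n,\qquad H_t^n(\w)=H_{t+1}^n\big(\w\,\phi(U_t,\w)\big)\quad(t<0).
\end{equation}
Write $D_t^n$ for the set of leaves of the minimal trie of $H_t^n$. The
\emph{coalescence time} is
\[
\tau(n)=\sup\{t<0: H_t^n\text{ is constant}\},\qquad \sup\emptyset=-\infty .
\]
By~\eqref{eq:rec}, $H_t^n$ is the same constant for all $t\leq\tau(n)$. This
constant is the \emph{output} of the scheme.

\subsection{The update rule $\phi_P$}
Fix a history $\w$, and let $s_k$ be its suffix of length $k$. Starting from
$0$, lay intervals of the form $[x,y[$ end to end, in rounds $k=0,1,2,\dots$ In
round $k$, lay for each $g\in G$ in turn an interval with label $g$ and length
\[
a(g|s_k)-a(g|s_{k-1})\geq 0,
\]
the second term being omitted when $k=0$. Let $\phi_P(u,\w)$ be the label of the
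interval that contains $u$. This is the rule of~\cite[Definition~1]{Garivier},
and from now on $\phi=\phi_P$. The following proposition, proved in the
Appendix, is all that we need to know about it.

\begin{prop}\label{prop:rule}
\begin{enumerate}
\item[(a)] $A(s)\geq1-(|G|-1)\eta_P(s)$ for every word $s$, and $A_k^-$
increases to~$1$.
\item[(b)] $\phi_P(u,\cdot)$ is defined for all $u\in[0,1[$, and it is constant
on $\tree(s)$ if and only if $u<A(s)$. In particular, its minimal trie is
finite.
\item[(c)] $\phi_P$ is an update rule for $P$.
\end{enumerate}
\end{prop}

When $u<A(s)$, we write $\phi_P(u,s)$ for the constant value.

\subsection{Statement}
For $t\leq 0$ and $k\geq0$, consider the event
\[
R_t(k)=\big\{U_{t+j}<A^-_{k+j}\ \text{ for all }0\leq j<-t\big\},
\qquad \P\big(R_t(k)\big)=\prod_{j=k}^{k-t-1}A_j^- .
\]
The regeneration time of~\cite{CFF} is
$\treg(n)=\sup\{t\leq n: R_t(0)\text{ occurs}\}$. The sufficient condition of
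that paper is the case $k=0$ of
\begin{equation}\tag{$C_k$}
\sum_{m\geq0}\ \prod_{j=k}^{k+m}A_j^-=\infty .
\end{equation}

The kernel is a \emph{finite context tree} if $\w\mapsto P(\cdot|\w)$ has a
finite minimal trie. Let $D$ be its set of leaves, and let $\tilde D$ be the set
of nonempty prefixes of the words of $D$. The \emph{prefix closure} $\pcD$
consists of the words of $\tilde D$ that are not a proper suffix of a word of
$\tilde D$.

\begin{theorem}[Garivier]\label{th:main}
Let $P$ be a continuous kernel on a finite alphabet, and let $n<0$.
\begin{enumerate}
\item[(i)] Every $H_t^n$ has a finite minimal trie. Algorithm~\ref{algo} computes
these tries for $t=-1,-2,\dots$, each in finitely many operations. It stops if
and only if $\tau(n)$ is finite; it then stops at $t=\tau(n)$ and returns the
output of the scheme.
\item[(ii)] If $\tau(n)$ is almost surely finite for one $n$, it is so for all
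$n$. There is then exactly one law $\nu$ on $G^{\Z}$ compatible with $P$. This
law is stationary, and the output is distributed as $X_{n:-1}$ under $\nu$.
\item[(iii)] For $t\leq0$ and $k\geq\max\{0,t-n\}$,
\[
\P\big(\depth(D_t^n)\leq k\big)\geq\prod_{j=k}^{k-t-1}A_j^- .
\]
Moreover $\tau(n)\geq\treg(n)$, and both times are almost surely finite
under~$(C_0)$.
\item[(iv)] If $P$ is a finite context tree with $D\neq\{\varepsilon\}$, then
for all $t\leq n$ every word of $\pcD$ has a suffix in $D_t^n$, and
\[
|D_t^n|\leq|\pcD|\leq|D|\,\depth(D).
\]
\end{enumerate}
\end{theorem}

For a first-order Markov chain, $A_1^-=1$, so $\phi_P(u,\w)$ depends only on
$w_{-1}$, and the scheme with $n=-1$ is that of Propp and Wilson.

\subsection{The law of the output}
\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Since $\tau(-1)\geq\tau(n)$, the time $\tau(-1)$ is almost surely finite. By
shift invariance of $(U_t)$, almost surely there is for each $j\in\Z$ a symbol
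$X_j$ such that
\begin{equation}\label{eq:limit}
X_j^{t,\w}=X_j\quad\text{for all sufficiently negative $t$ and all $\w$.}
\end{equation}
So every $\tau(n)$ is almost surely finite, with output $X_{n:-1}$. The symbol
$X_j$ is a fixed function of $(U_j,U_{j-1},\dots)$, so $X$ is stationary. As
$\phi_P(U_j,\cdot)$ reads only finitely many symbols, \eqref{eq:limit} gives
$X_j=\phi_P(U_j,X_{-\infty:j-1})$. As $U_j$ is independent of $X_{-\infty:j-1}$,
the process $X$ is compatible with $P$.

Let $X'$ be any compatible process, taken independent of $(U_t)$, and let
$t\leq n$. Given $X'_{-\infty:t-1}=\w$, the word $X'_{t:-1}$ equals $x_{t:-1}$
with probability $\prod_{j=t}^{-1}P(x_j|\w x_{t:j-1})$. This is also the law of
$X^{t,\w}_{t:-1}$. Hence $X'_{n:-1}$ has the law of $H_t^n(X'_{-\infty:t-1})$,
which equals $X_{n:-1}$ on $\{\tau(n)\geq t\}$. Letting $t\to-\infty$ shows that
$X'_{n:-1}$ and $X_{n:-1}$ have the same law. The same holds for every time
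shift of $X'$, so $X'$ has the law of $X$.
\end{proof}

\section{The algorithm}\label{sec:algo}
\subsection{Description}
Algorithm~\ref{algo} is Algorithm~1 of~\cite{Garivier}, written as a single
recursion. The calls to $\Build$ trace out the trie of $\phi_P(U_t,\cdot)$, the
operation $\Sub$ grafts parts of the previous trie onto it, and $\Join$ prunes
the result. These are the three steps of the original. We assume that the
numbers $a(g|s)$, which define $\phi_P$, can be evaluated.

\begin{algorithm}
\caption{Coupling into and from the past.\label{algo}}
\SetKwProg{Fn}{function}{}{}
\Fn{$\Build(T,u,s)$}{
  \eIf{$u<A(s)$}{
    \Return $\Sub\big(T,\,s\,\phi_P(u,s)\big)$\;
  }{
    \Return $\Join\big(\Build(T,u,as):a\in G\big)$\;
  }
}
\BlankLine
$t\gets0$;\quad $T\gets$ the minimal trie of $\Pi^n$\;
\While{$T$ is not a single leaf}{
  $t\gets t-1$;\quad draw $U_t$;\quad $T\gets\Build(T,U_t,\varepsilon)$\;
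}
\Return the label of $T$\;
\end{algorithm}

\subsection{Correctness}
\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
The minimal trie of $H_0^n=\Pi^n$ is finite. Suppose that $H_{t+1}^n$ has a
finite minimal trie $T$. We show that $\Build(T,U_t,s)$ terminates and returns
the minimal trie of $H_t^n[s]$.

If $U_t<A(s)$, put $g=\phi_P(U_t,s)$. By~\eqref{eq:rec},
$H_t^n(\w s)=H_{t+1}^n(\w sg)$ for every $\w$, that is,
\[
H_t^n[s]=H_{t+1}^n[sg].
\]
The minimal trie of this mapping is $\Sub(T,sg)$, as required. This case covers
all sufficiently long words $s$, because $A_k^-\to1$. Otherwise, by downward
induction on $|s|$, the recursive calls return the minimal tries of the mappings
$H_t^n[as]=H_t^n[s][a]$, and $\Join$ returns that of $H_t^n[s]$.

Taking $s=\varepsilon$ gives the minimal trie of $H_t^n$, which is therefore
finite. It is a single leaf exactly when $H_t^n$ is constant.
\end{proof}

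\begin{remark}
The recursion also makes the cost easy to count. Let subtrees be shared rather
than copied, and let the call at $s$ carry pointers to the $|G|$ tries
$\Sub(T,sg)$. Passing from $s$ to $as$ moves each pointer down by at most one
edge, so each call performs $O(|G|)$ pointer operations, comparisons and
evaluations of $a(\cdot|\cdot)$. By Proposition~\ref{prop:rule}(b), there is one
call per node of the minimal trie of $\phi_P(U_t,\cdot)$. The cost of an
iteration thus does not depend on the size of $T$. For a finite context tree it
is $O(|G|\,|D|)$.
\end{remark}

\section{Bounding the tries}\label{sec:bounds}
\subsection{The first disagreement}
Parts (iii) and (iv) both come from the following lemma. Its hypothesis on $|s|$
is void when $t\leq n$.

\begin{lemma}\label{lem:first}
Let $t\leq0$ and $|s|\geq t-n$. If $H_t^n$ is not constant on $\tree(s)$, there
is a word $v$ with $|v|<-t$ such that $A(sv)\leq U_{t+|v|}$.
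\end{lemma}

\begin{proof}
Start two runs at time $t$ from histories $\w s$ and $\z s$ that have different
images under $H_t^n$. The symbols of these images that are copied from the
initial histories lie in $s$, since $|s|\geq t-n$. So the runs produce different
symbols at some time before $0$. Let $v$ be the word that both produce before
the first such time, which is $t+|v|$. Then
$\phi_P(U_{t+|v|},\w sv)\neq\phi_P(U_{t+|v|},\z sv)$, and
Proposition~\ref{prop:rule}(b) applies.
\end{proof}

\subsection{Depth and almost sure termination}
\begin{lemma}\label{lem:last}
Under $(C_k)$, almost surely $R_t(k)$ occurs for infinitely many $t\leq0$.
\end{lemma}

\begin{proof}
Write $R_t=R_t(k)$, and let $q$ be the probability that no $R_r$ with $r<0$
occurs. Let $r<t\leq 0$. As $(A_j^-)$ is nondecreasing, the conditions that
$R_r$ puts on $U_t,\dots,U_{-1}$ are implied by $R_t$. So, on $R_t$, the event
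$R_r$ occurs if and only if $R_{r-t}$ occurs for the shifted sequence
$(U_{t+i})_{i<0}$, which is independent of $R_t$. Hence $t$ is the smallest index
for which $R_t$ occurs with probability $q\,\P(R_t)$. Since $R_0$ always occurs,
\[
\P(\text{only finitely many $R_t$ occur})=q\sum_{t\leq0}\P(R_t).
\]
The series diverges by $(C_k)$. This forces $q=0$, so the left side is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
On $R_t(k)$, we have $U_{t+|v|}<A^-_{k+|v|}\leq A(sv)$ whenever $|s|=k$ and
$|v|<-t$. By Lemma~\ref{lem:first}, for $k\geq\max\{0,t-n\}$,
\begin{equation}\label{eq:depth}
R_t(k)\subset\big\{\depth(D_t^n)\leq k\big\}.
\end{equation}
Taking probabilities gives the bound. The case $k=0$ gives
$\tau(n)\geq\treg(n)$, and Lemma~\ref{lem:last} shows that $\treg(n)$ is almost
surely finite under $(C_0)$.
\end{proof}

\begin{remark}
Summing the tail probabilities gives, for $t\leq n$,
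\[
\E\big[\depth(D_t^n)\big]\leq\sum_{k\geq0}\Big(1-\prod_{j\geq k}A_j^-\Big).
\]
This is the bound of~\cite[Section~5.1]{Garivier}, with the range of summation
corrected. The restriction $k\geq t-n$ in (iii) is not stated there. It is
needed, because for $t>n$ the mapping $H_t^n$ copies the last $t-n$ symbols of
its argument.
\end{remark}

\subsection{Finite context trees}
\begin{proof}[Proof of Theorem~\ref{th:main}(iv)]
Let $s$ be an internal node of the minimal trie of $H_t^n$, and let $a\in G$. By
Lemma~\ref{lem:first}, $A(sv)<1$ for some word $v$, so $P$ is not constant on
$\tree(sv)$. Then $asv$ is a node of the trie of $P$, and it has a leaf
$rasv\in D$ at or below it. Hence $ras\in\tilde D$.

This shows that $s\notin\pcD$. So $H_t^n$ is constant on $\tree(s')$ for every
$s'\in\pcD$, which means that $s'$ has a suffix in $D_t^n$. It also shows that
every node of the trie of $H_t^n$ is a suffix of a word of $\tilde D$, and hence
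of a word of $\pcD$. No word has two different leaves as suffixes, so
$|D_t^n|\leq|\pcD|\leq|\tilde D|\leq|D|\,\depth(D)$.
\end{proof}

\section{Example: coalescence without regeneration}\label{sec:example}
Garivier showed by an example that his algorithm can stop when $(C_0)$ fails. We
recall his argument, with the index of the kernel shifted by one so as to match
the values that the argument uses. Let $G=\{0,1\}$, let $\ell(\w)\in\N\cup\{\infty\}$
be the number of consecutive $1$'s at the end of $\w$, and set
\[
P(0|\w)=p_{\ell(\w)},\qquad p_\ell=1-\frac1{\sqrt{\ell+1}},\qquad p_\infty=1.
\]
This kernel is continuous. We have $a(0|1^k)=p_k$ and $a(1|1^k)=0$, while
$A(s)=1$ if $s$ contains a $0$. Thus $A_k^-=p_k$. In particular $A_0^-=0$, so
there is no regeneration, and $(C_k)$ fails for every $k$.

Here $\phi_P(u,\w)=0$ exactly when $u<p_{\ell(\w)}$. Along a run, $\ell$ is reset
to $0$ in that case and increases by one otherwise. Suppose that $U_t<p_1$,
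$U_{t+1}\geq p_1$ and $U_{t+2}<p_1$. For every run started at time $t$, the value
of $\ell$ after these three steps lies successively in $\{0,1\}$, in $\{1,2\}$
and in $\{0\}$. All these runs therefore produce the same symbols from time $t+2$
on. Trying $t=n-2,n-5,\dots$ in turn shows that $n+1-\tau(n)$ is at most three
times a geometric variable of parameter $p_1^2(1-p_1)=3/(2\sqrt2)-1$. So
Theorem~\ref{th:main}(ii) applies.

Our lemmas also give a general criterion that allows $A_0^-=0$. It is not part of
Theorem~\ref{th:main}. It is close in spirit to the hybrid criterion
of~\cite{DSP}, which asks for coalescence in a Markovian regime and in general
modifies the update rule.

\begin{prop}
Assume $(C_k)$ for some $k\geq1$. If $\tau(-k)$ is finite with probability
$p>0$, then every $\tau(n)$ is almost surely finite.
\end{prop}

\begin{proof}
Let $m\leq n$, and let $\sigma$ be the largest $t\leq m$ for which $R_t(k)$
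occurs; it exists almost surely by Lemma~\ref{lem:last}. The event
$\{\sigma=t,\ \tau(n)<m\}$ depends only on $U_t,\dots,U_{-1}$. On this event,
$H_t^n$ reads only $k$ symbols, by~\eqref{eq:depth}. Independently, with
probability $p$, all runs started at some early enough time agree at times
$t-k,\dots,t-1$, and then $\tau(n)$ is finite. Summing over $t$ gives
\[
\P\big(-\infty<\tau(n)<m\big)\geq p\,\P\big(\tau(n)<m\big)
\geq p\,\P\big(\tau(n)=-\infty\big).
\]
The left side tends to $0$ as $m\to-\infty$.
\end{proof}

\section*{Appendix}
\subsection*{Proof of Proposition~\ref{prop:rule}}
Fix a word $s$. For each $g\in G$, let $\w^g$ minimize $P(g|\cdot)$ on the
compact set $\tree(s)$.

\medskip\noindent(a) For any $b\in G$,
\[
1-A(s)=\sum_{g\neq b}\big(P(g|\w^b)-P(g|\w^g)\big)\leq(|G|-1)\,\eta_P(s).
\]
By uniform continuity, $\max_{|s|=k}\eta_P(s)\to0$, so $A_k^-\to1$. The sequence
is nondecreasing because $a(g|s)$ cannot decrease when $s$ is extended to the
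left.

\medskip\noindent(b) For a history $\w$ with suffixes $s_k$, the intervals
labeled $g$ in rounds $0,\dots,k$ have total length $a(g|s_k)$. These rounds
therefore fill $[0,A(s_k)[$, and by (a) every $u<1$ is eventually covered. Rounds
$0,\dots,|s|$ are the same for all $\w\in\tree(s)$, so $\phi_P(u,\cdot)$ is
constant on $\tree(s)$ when $u<A(s)$. For the history $\w^g$, the later rounds
give no length to the label $g$. So if $u\geq A(s)$, then
$\phi_P(u,\w^g)\neq g$ for every $g$, and no constant value is possible.

\medskip\noindent(c) The total length labeled $g$ is
$\lim_k a(g|s_k)=P(g|\w)$, by continuity. For $u<A_k^-$, the value
$\phi_P(u,\w)$ is a step function of $u$ determined by the last $k$ symbols of
$\w$, so $\phi_P$ is measurable. \qed

\end{document}
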